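\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\bq}{{\bf q}}
\newcommand{\tr}{\mathfrak{tr}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title[A short proof of super duality]{A short proof of super duality for quantum affine algebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the super duality of Kwon and Lee, which identifies polynomial representations of quantum affine superalgebras of type $A$ with those of the usual quantum affine algebras at infinite rank. We show directly that truncation is an equivalence in degree $\ell$ once the smaller rank exceeds $\ell$. In finite type this is a dimension count, and the affine case follows by gluing two modules of finite type. No $R$ matrices, Hecke algebras or complete reducibility theorems are used.
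\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Super duality}
Certain parabolic categories of modules over general linear Lie algebras and Lie superalgebras become equivalent at infinite rank. This phenomenon, called super duality, was conjectured by Cheng-Wang-Zhang \cite{CWZ} and established by Cheng-Lam \cite{CL}. Kwon and Lee \cite{KL} found a quantum affine counterpart, and the purpose of this paper is to give an elementary proof of their theorem.

\subsection{Quantum affine superalgebras and truncation}
Let $\e$ be a sequence of $M$ zeros and $N$ ones. The generalized quantum group $\U(\e)$ of Kuniba-Okado-Sergeev \cite{KOS} is a quantization of the loop superalgebra of $\mathfrak{gl}_{M|N}$. It is a usual quantum affine algebra of type $A$ when $\e$ is constant. Let $\C^\ell(\e)$ be the category of its finite-dimensional modules with polynomial weights of degree $\ell$. For a subsequence $\e'$ of $\e$, Kwon and Yu \cite{KY} defined a truncation functor
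\begin{equation}\label{eq:intro-tr}
\tr^\e_{\e'}:\C^\ell(\e)\longrightarrow \C^\ell(\e').
\end{equation}

Given an infinite sequence $\e^\infty$ with infinitely many zeros and ones, one forms a limit $\C_J(\e^\infty)$ of the subcategories with spectral parameters in $q^{2\mathbb Z}$. The main theorem of \cite{KL}, in Section 6.4 there, states that the two truncations
\begin{equation}\label{eq:intro-sd}
\C_J(0,0,\dots)\ \xleftarrow{\ \mc S_{\infty|0}\ }\ \C_J(\e^\infty)\ \xrightarrow{\ \mc S_{0|\infty}\ }\ \C_J(1,1,\dots)
\end{equation}
are equivalences of monoidal categories. We prove this as Theorem \ref{thm:sd}. It is a formal consequence of Theorem \ref{thm:affine}, which says that \eqref{eq:intro-tr} is an equivalence whenever $\e'$ has length greater than $\ell$. This is the same bound as in \cite[Section 6.2]{KL}.

\subsection{Schur-Weyl duality}
The proof in \cite{KL} compares both sides of \eqref{eq:intro-tr} with a third category. A Schur-Weyl functor on modules over quiver Hecke algebras is built from normalized $R$ matrices as in \cite{KKK}, and is then transported to the affine Hecke algebra. It is shown to be an equivalence by the method of Chari-Pressley \cite{CP}, which Flicker \cite{Fl} had also applied to quantum affine superalgebras. One may shorten this route by working with the affine Hecke algebra from the start. Even then one needs the Schur-Weyl equivalence of finite type, a determination of the action of the affine generators on every weight space, and a verification of the affine Hecke relations.

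\subsection{Gluing}
We compare the two sides of \eqref{eq:intro-tr} directly. The Dynkin diagram of $\U(\e)$ is a cycle, and omitting one node leaves a subalgebra of finite type. For such subalgebras, truncation is an equivalence because the weight multiplicities of a cyclic module of degree $d$ are at most $d!$ in large rank, and a tensor power attains this bound.

To lift a $\U(\e')$-module, we lift it twice, omitting either of two adjacent nodes. The two lifts agree on their overlap, so they glue. Only the relations involving both omitted nodes remain to be checked. These hold on the truncation, and they commute with the generators on the far side of the cycle, which is enough to make them hold everywhere. When $\e'$ has length exactly $\ell+1$, one case is left over and takes a short calculation.

Apart from the definitions and standard Morita theory, we use only the homomorphism of \cite{KY} by which \eqref{eq:intro-tr} is defined. Several ingredients have precedents. Passing to a multiplicity-free weight space is the Schur functor of \cite[Chapter 6]{Gr}. Our bound in finite type plays the role of the presentations of $q$-Schur algebras and superalgebras by Doty-Giaquinto \cite{DGi} and El Turkey-Kujawa \cite{EK}, and Lemma \ref{lem:straight} is a fragment of the usual PBW straightening (cf.~\cite{Ya}). The closest earlier argument is that of Doty-Green \cite{DGr} for constant $\e$. They also apply finite type results after omitting a node of the cycle, but use them to locate an affine Hecke algebra. We have not seen the gluing argument elsewhere.

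\subsection{Organization}
Section \ref{sec:GQG} fixes the definitions. Truncation is treated in finite type in Section \ref{sec:finite} and in affine type in Section \ref{sec:affine}. In Section \ref{sec:duality} we pass to the limit and obtain \eqref{eq:intro-sd}.

\section{Generalized quantum groups of type $A$}\label{sec:GQG}

\subsection{The algebra $\U(\e)$}
Let $q$ be an indeterminate and $\Bbbk$ any field containing $\mathbb Q(q)$. We use the following notation.
\begin{itemize}
\item[$\bullet$] $\langle z\rangle=(z-z^{-1})/(q-q^{-1})$ and $[m]=\langle q^m\rangle$.
\item[$\bullet$] $\e=(\e_1,\dots,\e_n)\in\{0,1\}^n$ with $n\ge4$. Indices are read modulo $n$ and pictured as $n$ {\em sites} on a circle. The {\em edge} $i$ joins the sites $i$ and $i+1$.
\item[$\bullet$] $I=\mathbb Z/n\mathbb Z$ is the set of edges, $I_{\rm even}=\{\,i\,|\,\e_i=\e_{i+1}\,\}$ and $I_{\rm odd}=I\setminus I_{\rm even}$.
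\item[$\bullet$] $q_i=q$ if $\e_i=0$, and $q_i=-q^{-1}$ if $\e_i=1$. Thus $\langle q_i\rangle=1$ and $\langle q_i^m\rangle=\pm[m]$.
\item[$\bullet$] $c_i=(-1)^{\e_i}[2]$.
\item[$\bullet$] $P=\bigoplus_{j=1}^n\mathbb Z\de_j$ and $\alpha_i=\de_i-\de_{i+1}$. We write $\la=\sum_j\la_j\de_j$ for $\la\in P$.
\item[$\bullet$] $\bq(\la,\mu)=\prod_jq_j^{\la_j\mu_j}$.
\item[$\bullet$] $P_{\ge0}$ is the set of $\la$ with all $\la_j\geq0$. The {\em degree} of $\la$ is $\sum_j\la_j$.
\end{itemize}

\begin{df}[\cite{KOS}]{\rm
The $\Bbbk$-algebra $\U(\e)$ has generators $k_\mu$ $(\mu\in P)$ and $e_i,f_i$ $(i\in I)$. Its defining relations are $k_0=1$, $k_{\mu+\nu}=k_\mu k_\nu$,
\begin{gather}
k_\mu e_ik_{-\mu}=\bq(\mu,\alpha_i)e_i,\qquad k_\mu f_ik_{-\mu}=\bq(\mu,\alpha_i)^{-1}f_i,\label{eq:wt}\\
e_if_j-f_je_i=\de_{ij}\langle k_{\alpha_i}\rangle,\label{eq:ef}
\end{gather}
and the following, for both $x=e$ and $x=f$:
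\begin{gather}
x_ix_j=x_jx_i\quad(j\ne i\pm1),\qquad x_i^2=0\quad(i\in I_{\rm odd}),\label{eq:quad}\\
x_i^2x_j-c_ix_ix_jx_i+x_jx_i^2=0\quad(i\in I_{\rm even},\ j=i\pm1),\label{eq:cubic}\\
\begin{split}
&x_ix_{i-1}x_ix_{i+1}-x_ix_{i+1}x_ix_{i-1}+x_{i+1}x_ix_{i-1}x_i\\
&\qquad-x_{i-1}x_ix_{i+1}x_i+c_ix_ix_{i-1}x_{i+1}x_i=0\quad(i\in I_{\rm odd}).
\end{split}\label{eq:quartic}
\end{gather}
Tensor products are formed with the comultiplication
\[
\Delta(k_\mu)=k_\mu\ot k_\mu,\quad \Delta(e_i)=1\ot e_i+e_i\ot k_{-\alpha_i},\quad \Delta(f_i)=f_i\ot1+k_{\alpha_i}\ot f_i .
\]
}\end{df}

Let $\U^0$ be the subalgebra generated by the $k_\mu$. The definition is invariant under rotation of the circle.

\subsection{Polynomial modules}
Let $V$ be a module over a subalgebra containing $\U^0$. Its weight space $V_\la$ consists of the vectors on which every $k_\mu$ acts by $\bq(\la,\mu)$. We call $V$ {\em polynomial} if $V=\bigoplus_{\la\in P_{\ge0}}V_\la$. Let $\C(\e)$ be the category of finite-dimensional polynomial $\U(\e)$-modules. It is the direct sum of the subcategories $\C^\ell(\e)$ of modules whose weights all have degree $\ell$.

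We think of $\la\in P_{\ge0}$ as a configuration with $\la_j$ {\em particles} at the site $j$. Then $e_i$ moves a particle from $i+1$ to $i$, and $f_i$ moves one from $i$ to $i+1$. On a polynomial module, a move out of an empty site is zero. By \eqref{eq:ef},
\begin{equation}\label{eq:h}
e_if_i-f_ie_i=\langle q_i^{\la_i}q_{i+1}^{-\la_{i+1}}\rangle\quad\text{on }V_\la .
\end{equation}

For $z\in\Bbbk^\times$, the natural module $\mc V_\e(z)$ has a basis $v_1,\dots,v_n$, where $v_j$ has weight $\de_j$, and
\[
e_iv_{i+1}=z^{\de_{i0}}v_i,\qquad f_iv_i=z^{-\de_{i0}}v_{i+1}.
\]
It is denoted by $\mc W_{1,\e}(z)$ in \cite{KL}.

\subsection{Truncation}\label{subsec:tr}
Let $n\ge5$, and let $\e'$ be obtained from $\e$ by deleting a site $s$. We keep the names of the other sites, so that the weight lattice of $\e'$ is $\{\,\la\in P\,|\,\la_s=0\,\}$. The edges $s-1$ and $s$ merge into one edge, whose generators we denote by $e',f'$. By \cite[Theorem 4.3]{KY}, there is an algebra homomorphism $\phi:\U(\e')\to\U(\e)$ with
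\[
\phi(e')=e_{s-1}e_s-q_s^{-1}e_se_{s-1},\qquad \phi(f')=f_sf_{s-1}-q_sf_{s-1}f_s,
\]
which sends every other generator to the generator of the same name. For a polynomial module $V$, the subspace
\[
\tr(V)=\tr^\e_{\e'}(V)=\bigoplus_{\la_s=0}V_\la
\]
is a $\U(\e')$-module via $\phi$. This defines an exact functor.

Since $e_{s-1}$ and $f_s$ vanish on $\tr(V)$, the elements $e'$ and $f'$ act on it as $e_{s-1}e_s$ and $f_sf_{s-1}$. For the same reason, the cross terms of $\Delta(e_{s-1}e_s)$ and $\Delta(f_sf_{s-1})$ vanish on $\tr(V)\ot\tr(W)$. Hence (cf.~\cite[Section 4]{KY})
\begin{equation}\label{eq:monoidal}
\tr(V\ot W)=\tr(V)\ot\tr(W),\qquad \tr(\mc V_\e(z))=\mc V_{\e'}(z).
\end{equation}

We write $\e'<\e$ if $\e'$ is a proper subsequence of $\e$, always with specified positions, and define $\tr^\e_{\e'}$ by deleting sites one at a time. The generators of the edge between consecutive surviving sites $a,b$ act as $e_ae_{a+1}\cdots e_{b-1}$ and $f_{b-1}\cdots f_{a+1}f_a$. So the order of deletion does not matter, and truncations are transitive.

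\section{Truncation in finite type}\label{sec:finite}

\subsection{Arcs}
For integers $a,b$ with $0\le b-a<n$, the {\em arc} $B=[a,b]$ consists of the sites $a,\dots,b$ and the edges $a,\dots,b-1$. Note that $[1,n]$ and $[0,n-1]$ have the same sites but different edges. We write $|B|$ for the number of sites, and put $|\la|_B=\sum_{j=a}^b\la_j$.

Let $\U_B\subset\U(\e)$ be the subalgebra generated by $\U^0$ and the $e_i,f_i$ for the edges $i$ of $B$. Let $\U_B^+$ and $\U_B^-$ be generated by these $e_i$ and these $f_i$, respectively. The relations \eqref{eq:wt} and \eqref{eq:ef} give
\begin{equation}\label{eq:tri}
\U_B=\U_B^-\U^0\U_B^+=\U_B^+\U^0\U_B^-.
\end{equation}

\begin{lem}\label{lem:hop}
Let $\la,\om\in P_{\ge0}$ have the same degree and agree outside $B$. Suppose that $\om_j\le1$ for all sites $j$ of $B$. Then there exist $a,b\in\U_B$, each a scalar multiple of a monomial in the $e_i,f_i$ for edges $i$ of $B$, such that for every polynomial $\U_B$-module $V$,
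\[
bV_\la\subset V_\om,\qquad ab={\rm id}\ \text{ on }V_\la .
\]
\end{lem}
\pf Let $i$ be an edge of $B$ and $\mu\in P_{\ge0}$. By \eqref{eq:h}, on $V_\mu$ we have
\begin{equation}\label{eq:hop}
e_if_i=\langle q_i^{\mu_i}\rangle\ \text{ if }\mu_{i+1}=0,\qquad
f_ie_i=\langle q_{i+1}^{\mu_{i+1}}\rangle\ \text{ if }\mu_i=0 .
\end{equation}
Thus the operator which moves a particle to an empty neighbouring site has a left inverse of the required form. It suffices to reach $\om$ from $\la$ by such moves within $B$.

If some site of $B$ holds several particles, then some site is empty, because $|\la|_B=|\om|_B\le|B|$. Take two such sites at minimal distance in $B$. The sites between them hold one particle each. Shift these particles one step toward the empty site, and then move one particle out of the crowded site. The number of empty sites has dropped, so by repeating this we reach a configuration with at most one particle on each site of $B$. Any two such configurations are connected, since each can be packed to the left by reversible moves.
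\qed

\subsection{A bound on weight multiplicities}
By rotation, it is enough to consider arcs which start at the site $1$.

\begin{lem}\label{lem:straight}
Let $2\le m\le n$ and $C=[1,m-1]$. Put $E_i=e_ie_{i+1}\cdots e_{m-1}$. Then
\[
\U_C\,e_{m-1}\subset\sum_{i=1}^{m-1}E_i\,\U_C .
\]
\end{lem}
\pf The $k_\mu$ and $f_1,\dots,f_{m-2}$ commute with $e_{m-1}$ up to scalars. So by \eqref{eq:tri} it is enough to treat $ue_{m-1}$, where $u$ is a word in $e_1,\dots,e_{m-2}$. We use induction on the length of $u$.

If $ue_{m-1}$ is not one of the $E_i$, then it ends with $e_jE_i$ for some $j\le m-2$ with $j\ne i-1$. We show that $e_jE_i$ is a linear combination of rearrangements of the same word which do not end with $e_{m-1}$. The induction hypothesis then applies. Put $E_m=1$.

{\em Case 1}. If $j<i-1$, then $e_jE_i=E_ie_j$.

{\em Case 2}. If $j=i$, then $e_jE_i=e_i^2e_{i+1}E_{i+2}$. By \eqref{eq:quad} or \eqref{eq:cubic}, $e_i^2e_{i+1}$ is zero or a combination of words ending with $e_i$. This last letter commutes with $E_{i+2}$.

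{\em Case 3}. If $j>i$, then $e_jE_i=e_i\cdots e_{j-2}\,(e_je_{j-1}e_je_{j+1})\,E_{j+2}$. The factor in parentheses is a combination of words ending with $e_{j-1}$ or $e_j$, and both letters commute with $E_{j+2}$. Indeed, this is \eqref{eq:quartic} when $j\in I_{\rm odd}$. When $j\in I_{\rm even}$, two applications of \eqref{eq:cubic} give
\[
c_j\,e_je_{j-1}e_je_{j+1}=e_j^2e_{j+1}e_{j-1}+e_{j-1}(c_je_je_{j+1}e_j-e_{j+1}e_j^2).
\]
This completes the induction.
\qed

\begin{lem}\label{lem:bound}
Let $V$ be a polynomial $\U_B$-module generated by a vector $v$ of weight $\la$, and suppose that $d=|\la|_B<|B|$. Then every weight space of $V$ has dimension at most $d!$.
\end{lem}
\pf We use induction on $d$. If $d=0$, then $V=\Bbbk v$. Let $d>0$, $B=[1,m]$ and $C=[1,m-1]$. By Lemma \ref{lem:hop}, we may replace $v$ by another generator and assume that $\la_m=1$. By the same lemma, every weight space of $V$ embeds in $V_\om$, where $\om$ agrees with $\la$ outside $B$ and has one particle on each of the sites $1,\dots,d$. Note that $\om_m=0$.

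By \eqref{eq:tri}, $V_\om$ is spanned by vectors $u^-u^+v$ with monomials $u^\pm\in\U_B^\pm$. For such a vector to be non-zero, $u^+$ must contain $e_{m-1}$ at most once, since $\la_m=1$. As $\om_m=0$, it must contain $e_{m-1}$ exactly once, and $u^-$ cannot contain $f_{m-1}$. Hence $V_\om\subset\U_Ce_{m-1}W$, where $W=\U_Cv$. The element $E_i$ has weight $\de_i-\de_m$, so Lemma \ref{lem:straight} gives
\[
V_\om\subset\sum_{i=1}^{m-1}E_i\,W_{\om-\de_i+\de_m}.
\]
The terms with $i>d$ vanish because $W$ is polynomial. Each of the other $d$ terms has dimension at most $(d-1)!$ by induction, since $|\la|_C=d-1<|C|$.
\qed

\subsection{Equivalence in finite type}
Let $\C_B^\ell$ be the category of finite-dimensional polynomial $\U_B$-modules of degree $\ell$. Let $\e'$ and $s$ be as in Section \ref{subsec:tr}, and suppose that $s$ is a site of $B$ other than its two ends. Deleting $s$ gives an arc $B'$ for $\e'$. We have $\phi(\U_{B'})\subset\U_B$, so truncation is defined on $\C^\ell_B$.

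\begin{prop}\label{prop:finite}
The functor $\tr:\C^\ell_B\to\C^\ell_{B'}$ is fully faithful if $|B'|\ge\ell$, and is an equivalence if $|B'|>\ell$.
\end{prop}
\pf Both categories split according to the configuration outside $B$, and $\tr$ respects the splitting. Fix this configuration. Let $\La\subset P_{\ge0}$ be the finite set of weights of degree $\ell$ which extend it, and let $d\le\ell$ be their number of particles in $B$.

Let $S$ be the quotient of $\U_B$ by the ideal generated by all combinations of the $k_\mu$ which are annihilated by every character $\bq(\la,\cdot)$ with $\la\in\La$. These characters are distinct. So $S$ contains orthogonal idempotents $1_\la$ $(\la\in\La)$ with sum $1$, and $S$-modules are the same as polynomial $\U_B$-modules with weights in $\La$. Define $S'$ in the same way from $\U_{B'}$ and the weights in $\La$ with $\la_s=0$.

Let $\om\in\La$ have one particle on each of the first $d$ sites of $B'$, and put
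\[
A=1_\om S1_\om,\qquad A'=1_\om S'1_\om .
\]
Lemma \ref{lem:hop}, applied to the module $S$, gives $1_\la=a1_\om b1_\la$ for each $\la\in\La$. Thus $S=S1_\om S$, and by Morita theory $V\mapsto V_\om$ is an equivalence from $S$-modules to $A$-modules. It matches the finite-dimensional modules, because each $V_\la$ embeds in $V_\om$. The same holds for $S'$ and $A'$.

The algebra $A'$ acts on the $\om$-weight space of $\tr(S1_\om)$, which is $A$. Define $\psi:A'\to A$ by $\psi(a')=a'\cdot1_\om$. If $V$ is an $S$-module and $v\in V_\om$, then $a'v=\psi(a')v$, because $y\mapsto yv$ is a $\U_B$-linear map $S1_\om\to V$. It follows that $\psi$ is an algebra homomorphism and that $\tr$ corresponds to restriction along $\psi$. We must show that $\psi$ is surjective, and that it is injective if $|B'|>\ell$.

Consider $\tr(\mc V_\e(1)^{\ot\ell})=\mc V_{\e'}(1)^{\ot\ell}$, and let $w$ be a tensor product of basis vectors which has weight $\om$. Let $j,j'$ be neighbours among the first $d$ sites of $B'$, and let $e,f\in\U_{B'}$ be the generators of the edge between them. Each of $v_j,v_{j'}$ occurs once in $w$. The formula for $\Delta$ shows that $few=\beta w+\gamma\widetilde w$ with $\gamma\ne0$, where $\widetilde w$ is $w$ with the factors $v_j,v_{j'}$ interchanged. Iterating, we see that $A'w$ contains the $d!$ tensors obtained by permuting these $d$ factors of $w$. Hence
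\[
d!\le\dim A'w\le\dim\psi(A')\le\dim A\le d!,
\]
where the last inequality is Lemma \ref{lem:bound} for $S1_\om$, which applies since $d\le|B'|<|B|$. So $\psi$ is surjective and $\dim A=d!$. If $|B'|>\ell$, then Lemma \ref{lem:bound} also gives $\dim A'\le d!$, and $\psi$ is bijective.
\qed

\section{Truncation in affine type}\label{sec:affine}

Let $\mc E$ be the set of sequences of zeros and ones of length at least $4$, other than those consisting of exactly two zeros and two ones. It contains all the sequences allowed in \cite{KL}, where the numbers of zeros and ones are required to differ.

\begin{thm}\label{thm:affine}
Let $\e,\e'\in\mc E$ with $\e'<\e$. If the length $n'$ of $\e'$ is greater than $\ell$, then
\[
\tr^\e_{\e'}:\C^\ell(\e)\longrightarrow\C^\ell(\e')
\]
is an equivalence of categories.
\end{thm}
\pf By transitivity, we may assume that $\e'$ is obtained by deleting one site $s$, so that $n=n'+1\ge5$.\vskip 1mm

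{\em Step 1. Two arcs.}
Call a defining relation of $\U(\e)$ {\em mixed} if it involves both of the adjacent edges $-1$ and $0$. Its {\em support} is the arc formed by the edges it involves. The mixed relations are:
\begin{itemize}
\item[(a)] \eqref{eq:ef} and \eqref{eq:cubic} with $\{i,j\}=\{-1,0\}$, with support $[-1,1]$;
\item[(b)] \eqref{eq:quartic} with $i=-1$ or $i=0$, provided $i\in I_{\rm odd}$, with support $[i-1,i+2]$.
\end{itemize}
We rotate the labels so that $s$ lies in none of these supports. If $n\ge6$, take $s=3$. If $n=5$, then $\e_{s+1}=\e_{s+2}$ or $\e_{s-2}=\e_{s-1}$, because $\e'\in\mc E$. In the first case take $s=3$, so that $-1\in I_{\rm even}$. In the second take $s=2$, so that $0\in I_{\rm even}$.

Put
\[
B_+=[1,n],\qquad B_-=[0,n-1],\qquad B=[1,n-1].
\]
The arc $B_+$ lacks only the edge $0$, the arc $B_-$ lacks only the edge $-1$, and $B$ consists of their common edges. We have $|B'_\pm|=n'>\ell$ and $|B'|=n'-1\ge\ell$. By Proposition \ref{prop:finite}, truncation is an equivalence for $B_\pm$ and is fully faithful for $B$.\vskip 1mm

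{\em Step 2. Gluing morphisms.}
Let $V,W\in\C^\ell(\e)$, and let $g:\tr(V)\to\tr(W)$ be $\U(\e')$-linear. It extends uniquely to a $\U_{B_\pm}$-linear map $g_\pm:V\to W$. Both extensions are $\U_B$-linear, so $g_+=g_-$. This map commutes with all generators of $\U(\e)$. Thus $\tr$ is fully faithful.\vskip 1mm

{\em Step 3. Gluing modules.}
Let $V'\in\C^\ell(\e')$. Choose $V_\pm\in\C^\ell_{B_\pm}$ with $\tr(V_\pm)=V'$ as $\U_{B'_\pm}$-modules. The identity of $V'$ extends to an isomorphism $V_+\to V_-$ of $\U_B$-modules, by which we identify $V_+$ and $V_-$ with one space $V$. All generators of $\U(\e)$ now act on $V$, and they satisfy every relation which is not mixed. Moreover, they induce the given action on $\tr(V)=V'$. It remains to prove the mixed relations.

Write such a relation as $r=0$, let $D$ be its support, and let $C$ be the arc formed by the sites outside $D$. Then $s$ lies in $C$, and the operator $r$ has two properties.
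\begin{itemize}
\item[(i)] It vanishes on $V'$. Indeed, $s$ is not in $D$, so $r=0$ is also a defining relation of $\U(\e')$.
\item[(ii)] It commutes with $e_j$ and $f_j$ for each edge $j$ of $C$. Indeed, $j$ has no site in common with an edge of $D$, so this follows from instances of \eqref{eq:ef} and \eqref{eq:quad} which are not mixed.
\end{itemize}

Let $v\in V_\la$, and suppose first that $|\la|_D\ge|D|-1$. Then
\[
|\la|_C\le\ell-|D|+1\le n'-|D|=|C|-1 .
\]
So the particles in $C$ can be placed on distinct sites of $C$ other than $s$. Lemma \ref{lem:hop} for the arc $C$ provides $a,b$ with $bv\in V'$ and $abv=v$. By (ii) and (i),
\[
rv=rabv=arbv=0 .
\]

If $|\la|_D\le1$, then $rv=0$ for weight reasons. Indeed, up to sign, the coordinates on $D$ of the weight of $r$ are
\[
(1,-2,1),\quad(2,-1,-1),\quad(1,1,-2)\quad\text{or}\quad(1,1,-1,-1),
\]
so $r$ needs at least two particles in $D$. This proves the relations (a), where $|D|=3$. It also proves the relations (b), except when $|\la|_D=2$.\vskip 1mm

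{\em Step 4. The quartic relation on two particles.}
Rename the sites of $D$ as $1,2,3,4$, so that $r$ is the left side of \eqref{eq:quartic} with $i=2$. By Step 3, the relations \eqref{eq:ef} hold on all of $V$.

Let $x=e$. For weight reasons we may assume that $\la$ is $(0,0,1,1)$ on $D$. The second and third terms of $r$ then vanish on $v$, and
\[
rv=e_2e_1e_2e_3v-e_1e_2e_3e_2v+c_2\,e_2e_1e_3e_2v .
\]
By \eqref{eq:hop}, $f_2e_2=1$ on the weight spaces with coordinates $(0,1)$ at the sites $2,3$. By \eqref{eq:h}, $f_2e_2=e_2f_2+c_2$ on those with coordinates $(1,1)$, because $\langle q_2q_3^{-1}\rangle=-c_2$ when $\e_2\ne\e_3$. Since $f_2$ commutes with $e_1$ and $e_3$, we obtain
\[
f_2rv=e_1e_2e_3v-(e_1e_2e_3v+c_2\,e_1e_3e_2v)+c_2\,e_1e_3e_2v=0 .
\]
The weight of $rv$ is $(1,1,0,0)$ on $D$, and $f_2$ is injective on this weight space by \eqref{eq:hop}. Hence $rv=0$.

For $x=f$, apply this calculation to $V^*=\bigoplus_\la V_\la^*$, with the transposes of $f_j$ and $e_j$ in the roles of $e_j$ and $f_j$. These operators have the right weights and satisfy \eqref{eq:ef}, which is all that was used. The conclusion is the required one, since reversing all words leaves \eqref{eq:quartic} unchanged modulo $x_1x_3=x_3x_1$.

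Therefore $V\in\C^\ell(\e)$ and $\tr(V)=V'$.
\qed

\begin{rem}{\rm
If $n'\ge\ell+2$, then the inequality $|\la|_C\le|C|-1$ in Step 3 holds whenever $|\la|_D\ge2$. So Step 4 serves only to reach the bound $n'=\ell+1$, and Theorem \ref{thm:sd} does not depend on it.
}\end{rem}

\section{Duality}\label{sec:duality}

\subsection{The subcategory $\C_J(\e)$}
Let $J=\mathbb Z$. Following \cite{KL}, let $\C_J(\e)$ be the full subcategory of $\C(\e)$ consisting of modules each of whose composition factors occurs in some
\begin{equation}\label{eq:T}
T_\e=\mc V_\e(q^{-2j_1})\ot\dots\ot\mc V_\e(q^{-2j_\ell})\qquad(\ell\ge0,\ j_1,\dots,j_\ell\in J).
\end{equation}
It is closed under tensor products. Put $\C^\ell_J(\e)=\C_J(\e)\cap\C^\ell(\e)$.

\begin{cor}\label{cor:J}
For $\e'<\e$ in $\mc E$, truncation restricts to a functor $\C^\ell_J(\e)\to\C^\ell_J(\e')$. This functor is an equivalence if the length of $\e'$ is greater than $\ell$.
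\end{cor}
\pf We have $\tr^\e_{\e'}(T_\e)=T_{\e'}$ by \eqref{eq:monoidal}. By exactness, subquotients of $T_\e$ are sent to subquotients of $T_{\e'}$, which proves the first assertion. The equivalence of Theorem \ref{thm:affine} matches the composition factors of $T_\e$ with those of $T_{\e'}$, which proves the second.
\qed

\subsection{Inverse limits}
Let $\e^\infty$ be an infinite sequence of zeros and ones, and let $\e^{(1)}<\e^{(2)}<\cdots$ be subsequences in $\mc E$ which exhaust it.

\begin{df}[{\cite[Sections 4.3 and 6.3]{KL}}]{\rm
An object $\mathbb V$ of $\varprojlim\C_J(\e^{(k)})$ is a sequence of modules $V_k\in\C_J(\e^{(k)})$ together with isomorphisms
\[
g_k:\tr^{\e^{(k+1)}}_{\e^{(k)}}(V_{k+1})\longrightarrow V_k .
\]
A morphism is a sequence of homomorphisms compatible with the $g_k$, and tensor products are taken termwise. The category $\C_J(\e^\infty)$ is the full subcategory of objects for which the composition length of $V_k$ is eventually constant.
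}\end{df}

Define $\C_J^\ell(\e^\infty)=\varprojlim\C^\ell_J(\e^{(k)})$ in the same way, and put $\tr_k(\mathbb V)=V_k$.

\begin{lem}\label{lem:limit}
\mbox{}
\begin{itemize}
\item[(1)] If the length of $\e^{(k)}$ is greater than $\ell$, then $\tr_k:\C^\ell_J(\e^\infty)\to\C^\ell_J(\e^{(k)})$ is an equivalence.
\item[(2)] We have $\C_J(\e^\infty)=\bigoplus_{\ell\ge0}\C^\ell_J(\e^\infty)$. In particular, $\C_J(\e^\infty)$ is monoidal.
\end{itemize}
\end{lem}
\pf (1) By Corollary \ref{cor:J}, all transition functors above the level $k$ are equivalences. So an object at the level $k$ lifts successively to the higher levels, and a morphism lifts uniquely. The lower levels are determined by truncation.

(2) An object $\mathbb V$ of $\varprojlim\C_J(\e^{(k)})$ has a component $\mathbb V^\ell\in\C^\ell_J(\e^\infty)$ in each degree $\ell$. By (1), the composition length of $\tr_k(\mathbb V^\ell)$ is eventually constant, and this constant is positive exactly when $\mathbb V^\ell\ne0$. So the length of $V_k$ is eventually constant if finitely many $\mathbb V^\ell$ are non-zero, and it is unbounded otherwise.
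\qed

\subsection{Super duality}
Let $\eta^\infty$ be an infinite subsequence of $\e^\infty$, exhausted by $\eta^{(1)}<\eta^{(2)}<\cdots$ in $\mc E$. Choose $r_1<r_2<\cdots$ with $\eta^{(k)}<\e^{(r_k)}$. We define $\mc S:\varprojlim\C_J(\e^{(k)})\to\varprojlim\C_J(\eta^{(k)})$ by
\begin{equation}\label{eq:S}
\tr_k\circ\mc S=\tr^{\e^{(r_k)}}_{\eta^{(k)}}\circ\tr_{r_k},
\end{equation}
with the transition isomorphisms obtained by truncating and composing the $g_j$ for $r_k\le j<r_{k+1}$. If $\eta^\infty=(0,0,\dots)$ or $(1,1,\dots)$, and the $\eta^{(k)}$ are its initial segments of length at least $4$, then $\mc S$ is the functor $\mc S_{\infty|0}$ or $\mc S_{0|\infty}$ of \cite[Section 6.4]{KL}.

\begin{thm}[Super duality]\label{thm:sd}
The functor $\mc S$ restricts to an equivalence of monoidal categories $\C_J(\e^\infty)\to\C_J(\eta^\infty)$. In particular, if $\e^\infty$ contains infinitely many zeros and infinitely many ones, then $\mc S_{\infty|0}$ and $\mc S_{0|\infty}$ are equivalences of monoidal categories.
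\end{thm}
\pf The functor $\mc S$ preserves degrees, and it is monoidal by \eqref{eq:monoidal}. By Lemma \ref{lem:limit}(2), it suffices to show that it is an equivalence in each degree $\ell$. Take $k$ such that the length of $\eta^{(k)}$ is greater than $\ell$. In degree $\ell$, the three functors other than $\mc S$ in \eqref{eq:S} are equivalences, by Lemma \ref{lem:limit}(1) and Corollary \ref{cor:J}. Hence so is $\mc S$.
\qed

\begin{rem}{\rm
Theorem \ref{thm:affine} concerns the whole of $\C^\ell(\e)$. So the proof of Theorem \ref{thm:sd} is unchanged if $q^{2\mathbb Z}$ in \eqref{eq:T} is replaced by any subset of $\Bbbk^\times$, or if the condition on composition factors is dropped.

Theorem \ref{thm:affine} also shows that $\C^\ell(\e)$ and $\C^\ell(\eta)$ are equivalent for any $\e,\eta\in\mc E$ of length greater than $\ell$, since both are subsequences of their concatenation. Thus a description of $\C^\ell(\e)$ for constant $\e$, such as the one by affine Hecke algebras in \cite{CP}, carries over to every $\e\in\mc E$ of length greater than $\ell$.
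}\end{rem}

{\small
\begin{thebibliography}{99}

\bibitem{CP}
V. Chari, A. Pressley, {\em Quantum affine algebras and affine Hecke algebras}, Pacific J. Math. \textbf{174} (1996) 295--326.

\bibitem{CL}
S.-J. Cheng, N. Lam, {\em Irreducible characters of general linear superalgebra and super duality}, Comm. Math. Phys. \textbf{298} (2010) 645--672.

\bibitem{CWZ}
S.-J. Cheng, W. Wang, R. B. Zhang, {\em Super duality and Kazhdan-Lusztig polynomials}, Trans. Amer. Math. Soc. \textbf{360} (2008) 5883--5924.

\bibitem{DGi}
S. Doty, A. Giaquinto, {\em Presenting Schur algebras}, Int. Math. Res. Not. (2002) 1907--1944.

\bibitem{DGr}
S. R. Doty, R. M. Green, {\em Presenting affine $q$-Schur algebras}, Math. Z. \textbf{256} (2007) 311--345, arXiv:math/0603002.

\bibitem{EK}
H. El Turkey, J. R. Kujawa, {\em Presenting Schur superalgebras}, Pacific J. Math. \textbf{262} (2013) 285--316, arXiv:1209.6327.

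\bibitem{Fl}
Y. Z. Flicker, {\em Affine quantum super Schur-Weyl duality}, arXiv:1812.11823.

\bibitem{Gr}
J. A. Green, {\em Polynomial representations of $GL_n$}, Lecture Notes in Math. \textbf{830}, Springer, 1980.

\bibitem{KKK}
S.-J. Kang, M. Kashiwara, M. Kim, {\em Symmetric quiver Hecke algebras and $R$-matrices of quantum affine algebras}, Invent. Math. \textbf{211} (2018) 591--685.

\bibitem{KOS}
A. Kuniba, M. Okado, S. Sergeev, {\em Tetrahedron equation and generalized quantum groups}, J. Phys. A \textbf{48} (2015) 304001.

\bibitem{KL}
J.-H. Kwon, S.-M. Lee, {\em Super duality for quantum affine algebras of type $A$}, arXiv:2010.06508.

\bibitem{KY}
J.-H. Kwon, J. Yu, {\em $R$ matrix for generalized quantum group of type $A$}, J. Algebra \textbf{566} (2021) 309--341, arXiv:2001.04119.

\bibitem{Ya}
H. Yamane, {\em Quantized enveloping algebras associated with simple Lie superalgebras and their universal $R$-matrices}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994) 15--87.

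\end{thebibliography}}
\end{document}
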